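\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Lh}{\mathcal{L}_{\rm ham}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mx}{\min(\xi,\xi^{-1})}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Convergence rates for Langevin dynamics far from equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
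\maketitle

\begin{abstract}
We consider Langevin dynamics on the $d$-dimensional torus, with friction $\xi$ and a constant external force of magnitude $\tau$. Iacobucci, Olla and Stoltz obtained the convergence rate $\mx$ in $L^2$ when $|\tau|\leq\delta\min(\xi,1)$ with $\delta$ small. We prove the same estimate for $|\tau|\leq M\xi$ with $M$ arbitrary, which is the largest possible range. We then ask whether the spectral gap is at least of order $\mx$ for all forcings. This is true when the friction is bounded from below, and for all frictions when $d=1$. When $d\geq4$ it is false for a generic smooth potential and direction of forcing, because of Arnold diffusion.
\end{abstract}

\section{Introduction}

A thermostatted particle pushed by a constant force through a periodic landscape is one of the simplest systems with a nonequilibrium steady state. Its position $q\in\cD=(2\pi\mathbb T)^d$ and momentum $p\in\R^d$ obey
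\begin{equation}\label{eq:Langevin}
dq_t=p_t\,dt,\qquad dp_t=\big(-\nabla U(q_t)+\tau F\big)dt-\xi p_t\,dt+\sqrt{2\xi}\,dW_t .
\end{equation}
Here $U\in C^\infty(\cD)$, $\xi>0$, $\tau\in\R$, $F\in\mathbb S^{d-1}$, and $W$ is a Brownian motion. The mass and the temperature have been set to~1 by a change of units. For $\tau=0$, the stationary state on $\cE=\cD\times\R^d$ is the Gibbs measure $\mu\propto\rme^{-H}$, with $H=|p|^2/2+U(q)$. For $\tau\neq0$ it is not explicit.

Our starting point is the main result of Iacobucci, Olla and Stoltz~\cite[Theorem~3]{IOS}, whose proof perturbs the hypocoercive estimates of~\cite{DMS}. Denote by $\cL$ the generator, by $\cL^*$ its adjoint on $L^2(\mu)$, and by $h_\tau\mu$ the stationary state. There are $\delta_*,c,C>0$ such that, when $|\tau|\leq\delta_*\min(\xi,1)$,
\begin{equation}\label{eq:IOS}
\big\|\rme^{t\cL^*}f-h_\tau\big\|_{L^2(\mu)}\leq C\rme^{-c\mx t}\|f-h_\tau\|_{L^2(\mu)}
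\end{equation}
for all $t\geq0$ and all $f\in L^2(\mu)$ with $\int f\,d\mu=1$.

Larger forcings have been treated mostly at fixed friction. Weighted $L^\infty$ estimates are given in~\cite{LS}, and Dietert~\cite{Die} and Monmarch\'e~\cite{Mon} proved $L^2$ convergence for classes of nonequilibrium kinetic equations without a smallness condition. The overdamped limit of the steady state is studied in~\cite{MR}. For weak friction, the closest works are those of Bedrossian and Liss~\cite{BL} and of Elesaely, Herzog and Liss~\cite{EHL}. They obtain the sharp rate in weighted total variation for conservative systems with a small noise and a small multiple of a \emph{fixed} dissipative vector field. For~\eqref{eq:Langevin}, this scaling corresponds to a fixed ratio $\tau/\xi$.

The natural question is whether the forcing needs to be restricted at all. If $\gamma(\xi,\tau)$ is the spectral gap of $\cL$, is there $c>0$ such that
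\begin{equation}\label{eq:Q}
\forall\xi>0,\quad\forall\tau\in\R,\qquad\gamma(\xi,\tau)\geq c\mx\ ?
\end{equation}
Our results are the following:
\begin{enumerate}[(1)]
\item on the positive side,
\begin{enumerate}[(a)]
\item the estimate~\eqref{eq:IOS} holds for $|\tau|\leq M\xi$, whatever $M$, and this range cannot be enlarged;
\item the bound~\eqref{eq:Q} holds uniformly in $\tau\in\R$ when $\xi$ is bounded from below;
\item the bound~\eqref{eq:Q} holds without any restriction when $d=1$, the dimension of the numerical study in~\cite{IOS};
\end{enumerate}
\item on the negative side, \eqref{eq:Q} is false for generic $(U,F)$ when $d\geq4$. When $d=3$, it cannot hold with the same $c$ for all directions $F$ and all potentials in a $C^\infty$ neighbourhood of~0.
\end{enumerate}
We do not decide whether~\eqref{eq:Q} holds for each fixed potential when $d=2$ or $d=3$.

\medskip
Section~\ref{sec:setting} collects some basic estimates. The convergence results are stated in Section~\ref{sec:cv}, and the failure of~\eqref{eq:Q} is described in Section~\ref{sec:gap}. The proofs are gathered in Section~\ref{sec:proofs}.

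\section{First properties of the dynamics}\label{sec:setting}

\subsection{Generator and stationary state}

We set $v=\tau F/\xi$ and $T_\xi=\max(\xi,\xi^{-1})$. The generator is
\[
\cL=\Lh+\xi\cG_v,\qquad\Lh=p\cdot\nabla_q-\nabla U\cdot\nabla_p,\qquad\cG_v=\Delta_p+(v-p)\cdot\nabla_p .
\]
The Markov semigroup $P_t=\rme^{t\cL}$ has a unique invariant probability measure $\psi_\tau$, see~\cite[Proposition~5.2]{LS}. The drift has bounded derivatives, so $P_t$ and its adjoint for the Lebesgue measure preserve the Schwartz class. All energy estimates are performed on this class, which is a core, and extended by density. The spectral gap is defined on $L^2(\mu)$ by
\[
\gamma(\xi,\tau)=\inf\{\operatorname{Re}z:\ z\in\sigma(-\cL)\setminus\{0\}\}.
\]
We write $\mu_b=\rme^{-|p-b|^2/2}dq\,dp$, so that $L^2(\mu_0)=L^2(\mu)$ with equivalent norms. The total variation distance takes values in $[0,1]$.

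\subsection{Changing the force or the weight}

Let $P_t,P'_t$ have the same friction, and forces that differ by at most $D$ in uniform norm. Girsanov's formula and H\"older's inequality give, for $r>1$,
\begin{equation}\label{eq:Girsanov}
P_t|f|\leq\rme^{C_rD^2t/\xi}\big(P'_t|f|^r\big)^{1/r}.
\end{equation}
Apply this with $r=2$, and with $P,P'$ exchanged, to the two terms of $P'_t(X,B^c)+P'_t(X',B)$. We obtain
\begin{equation}\label{eq:overlap}
\|P'_t(X,\cdot)-P'_t(X',\cdot)\|_\TV\leq1-\alpha\ \Longrightarrow\ \|P_t(X,\cdot)-P_t(X',\cdot)\|_\TV\leq1-\tfrac{\alpha^2}2\rme^{-2C_2D^2t/\xi}.
\end{equation}
Next, if $b_t$ is a Lipschitz path and $u=P_tf$, then
\[
\frac d{dt}\int u^2d\mu_{b_t}=\int\Big(-2\xi|\nabla_pu|^2+2u\big[\xi(v-b_t)+\dot b_t-\nabla U\big]\cdot\nabla_pu\Big)d\mu_{b_t}.
\]
Consequently
\begin{equation}\label{eq:shift}
\|P_tf\|_{L^2(\mu_{b_t})}\leq\exp\left(\frac1{4\xi}\int_0^t\big(|\xi(v-b_s)+\dot b_s|+\|\nabla U\|_\infty\big)^2ds\right)\|f\|_{L^2(\mu_{b_0})}.
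\end{equation}

\subsection{Regularization}

The next estimate is a variant of those of~\cite{Her,Vil,IOS}. We use it in three settings:
\begin{enumerate}[(i)]
\item $\cM=\cL$ on $L^2(\mu)$, with $K_0=|v|^2/2$;
\item $\cM$ is the adjoint of $\cL$ on $L^2(dq\,dp)$, with $K_0=d/2$;
\item $\cM=\cL+b\cdot\nabla_q$ on $L^2(\mu_0)$, for any $b\in\R^d$, with $K_0=(|v|+\|\nabla U\|_\infty/\xi)^2/2$.
\end{enumerate}

\begin{proposition}\label{prop:reg}
Assume that $\xi\leq M$ and $\|\nabla^2U\|_\infty\leq M$. There is $c=c(d,M)>0$ such that, in each setting, $f_t=\rme^{t\cM}f$ satisfies, with $\sigma_s=\min(s,1)$,
\[
\rme^{-2K_0\xi t}\|f_t\|^2+c\,\xi\int_0^t\rme^{-2K_0\xi s}\Big(\|\nabla_pf_s\|^2+\sigma_s^2\|\nabla_qf_s\|^2+\xi\sigma_s\|\nabla_p^2f_s\|^2\Big)ds\leq\|f\|^2 .
\]
\end{proposition}

In settings (i) and (iii), the resolvent $\int_0^\infty\rme^{-\Lambda t}\rme^{t\cM}dt$, for $\Lambda>K_0\xi$, is thus the sum of an operator of norm $O(h)$ (the integral over $[0,h]$) and of a bounded operator with values in $H^1(\mu_0)$. Since $H^1(\mu_0)\subset L^2(\mu_0)$ compactly, the resolvent is compact and the spectrum consists of eigenvalues. Setting (ii) does not involve $\tau$, and Nash's argument~\cite{Nash} gives the following consequence.

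\begin{proposition}\label{prop:density}
There is $C=C(U)$ such that, for all $\xi\leq1$, all $\tau\in\R$ and all initial laws, the Lebesgue density $\rho_s$ of the process at time $s/\xi$ satisfies
\[
\|\rho_s\|_{L^2(\cE)}\leq C\quad(s\geq1),\qquad\int_s^{s+1}\|\rho_r\|_{H^1(\cE)}^2\,dr\leq C\quad(s\geq2).
\]
\end{proposition}

\section{Exponential convergence for large forcings}\label{sec:cv}

\subsection{Total variation and spectral gap}

\begin{theorem}\label{thm:TV}
Fix $U$ and $M\geq1$. There are $C,c>0$ such that
\begin{equation}\label{eq:TV}
\|P_t((q,p),\cdot)-\psi_\tau\|_\TV\leq C\big(1+|p-v|\big)\rme^{-c\mx t},\qquad\gamma(\xi,\tau)\geq c\mx,
\end{equation}
for all $(q,p)\in\cE$, $t\geq0$ and $F\in\mathbb S^{d-1}$, in each of the following cases:
\begin{enumerate}[(a)]
\item $\xi>0$ and $|\tau|\leq M\xi$;
\item $\xi\geq1/M$ and $\tau\in\R$;
\item $d=1$, $\xi>0$ and $\tau\in\R$.
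\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:proofTV}. The order $\mx$ is optimal: when $U=0$, the functions $p_1-v_1$ and $\rme^{\ri(q_1+p_1/\xi)}$ are eigenfunctions of $\cL$, with eigenvalues $-\xi$ and $\ri v_1-1/\xi$. Case (a) is close to the results of~\cite{BL,EHL}, and serves here mainly as a step towards (c) and Theorem~\ref{thm:L2}. Case (c) includes the regime $\xi\to0$, $|\tau|/\xi\to\infty$, in which locked and running trajectories coexist~\cite{Ris}.

\subsection{Estimates in $L^2(\mu)$}

\begin{theorem}\label{thm:L2}
Fix $U$ and $M\geq1$. There are $C,c>0$ such that, for all $\xi>0$ and $|\tau|\leq M\xi$, one has $\psi_\tau=h_\tau\mu$ with $\|h_\tau\|_{L^2(\mu)}\leq C$, and the estimate~\eqref{eq:IOS} holds.
\end{theorem}

The proof is in Section~\ref{sec:proofL2}. Compared with~\cite{IOS}, the smallness assumption is gone, and forcings of order $\xi$ rather than 1 are allowed at large friction. A bound on $\tau/\xi$ is necessary for the prefactor to be uniform. Indeed, for $U=0$ and $v=(v_1,0,\dots,0)$,
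\[
\rme^{t\cL^*}p_1=\rme^{-\xi t}(p_1-a)\rme^{ap_1-a^2/2},\qquad a=v_1(1-\rme^{-\xi t}).
\]
The norm of this function is at least $\rme^{-\xi t+a^2/2}$, which is unbounded in $v_1$ at $t=1/\xi$.

\section{Collapse of the spectral gap in the Hamiltonian limit}\label{sec:gap}

Theorem~\ref{thm:TV} leaves out only the regime $\xi\to0$, $|\tau|/\xi\to\infty$ in dimension $d\geq2$. The next result shows that this regime cannot be included in general.

\begin{theorem}\label{thm:fail}
Let $d\geq4$. There is a dense $G_\delta$ subset of $C^\infty(\cD)\times\mathbb S^{d-1}$ such that, for each $(U,F)$ in this set,
\[
\liminf_{\xi\to0}\ \inf_{\tau\in\R}\ \frac{\gamma(\xi,\tau)}{\xi}=0 .
\]
\end{theorem}

It is deduced in Section~\ref{sec:prooffail} from a three-dimensional construction.

\begin{proposition}\label{prop:3d}
Let $d=3$ and $\delta>0$. There are $v\in\R^3$, potentials $U_n\to0$ in $C^\infty(\cD)$ and frictions $\xi_n\to0$ such that the dynamics with potential $U_n$, friction $\xi_n$ and force $\xi_nv$ has a spectral gap smaller than $2\delta\xi_n$.
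\end{proposition}

Informally, the mechanism is the following. As in Arnold's example~\cite{Arn}, a pendulum is weakly coupled to two rotors. When the friction is very small, a trajectory that touches the separatrix of the pendulum has its rotor momenta redistributed along an arc of length $L$. The friction then needs a time $\xi^{-1}\log L$ to bring them back. We build two mirror images of this arc, separated by a plane across which there is no such transport. The process changes sides rarely, and this produces a small eigenvalue with an odd eigenfunction.

The proof relies on several classical ideas: the role of $H^1$ first integrals in large drift limits~\cite{BHN}, Nekhoroshev's geometry of resonances~\cite{Nek}, and Moser's logarithmic estimate~\cite{Mos}. The versions we need are proved below.

\section{Proofs of the results}\label{sec:proofs}

\subsection{Proofs of Propositions~\ref{prop:reg} and~\ref{prop:density}}

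In the three settings, an integration by parts gives
\begin{equation}\label{eq:diss}
\langle\cM f,f\rangle\leq-\frac\xi2\|\nabla_pf\|^2+K_0\xi\|f\|^2 .
\end{equation}
Moreover $\nabla_p\cM=\cM\nabla_p\pm(\nabla_q-\xi\nabla_p)$ and $\nabla_q\cM=\cM\nabla_q\mp\nabla^2U\,\nabla_p$, with the lower signs in setting~(ii). Let
\[
Q(t)=\sigma_t\|\nabla_pf_t\|^2+\sigma_t\|2\nabla_pf_t\mp\sigma_t\nabla_qf_t\|^2 .
\]
Differentiate $Q$ and apply~\eqref{eq:diss} to the components of the two vectors. The commutators contribute $-4\sigma_t^2\|\nabla_qf_t\|^2$, and the derivative of $\sigma_t$ contributes at most $3\sigma_t^2\|\nabla_qf_t\|^2$. The other terms are bounded by $C\|\nabla_pf_t\|(\|\nabla_pf_t\|+\sigma_t\|\nabla_qf_t\|)$. Hence
\[
Q'\leq2K_0\xi Q-\xi\sigma_t\|\nabla_p^2f_t\|^2-\tfrac12\sigma_t^2\|\nabla_qf_t\|^2+C_1\|\nabla_pf_t\|^2,\qquad C_1=C_1(d,M).
\]
Proposition~\ref{prop:reg} follows by differentiating $\|f_t\|^2+\xi Q(t)/(2C_1)$.

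For Proposition~\ref{prop:density}, assume first that $\rho_0\in L^2$, and let $n(s)=\|\rho_s\|^2_{L^2}$. For $h\leq1$, setting (ii) gives
\[
\int_{h/2}^h\|\rho_{s+r}\|_{H^1}^2dr\leq Ch^{-2}n(s),\qquad n(s+h)\leq Cn(s+r)\quad(0\leq r\leq h).
\]
Nash's inequality on $\cE$ reads $\|\rho\|_{L^2}^{2+2/d}\leq C\|\rho\|_{H^1}^2\|\rho\|_{L^1}^{2/d}$. Therefore $n(s+h)^{1+1/d}\leq Ch^{-3}n(s)$. Iterating with $s=h=2^{-j}$ yields $n(1)\leq\prod_{j\geq1}(C8^j)^{(d/(d+1))^j}$. This bound does not depend on $\rho_0$, so it extends to all initial laws by weak approximation. The Markov property and Proposition~\ref{prop:reg} give the two claims.\qed

\subsection{Proof of Theorem~\ref{thm:TV}}\label{sec:proofTV}

We check two properties, with constants that are uniform in the parameters.
\begin{itemize}
\item[(D)] There are $\vartheta<1$ and $\cV\geq0$ with $c|p-v|-C\leq\cV\leq C(1+|p-v|)$ and $P_{2T_\xi}\cV\leq\vartheta\cV+C$.
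\item[(O)] For each $R$ there are $T,\alpha>0$ such that $\|P_{TT_\xi}(X,\cdot)-P_{TT_\xi}(X',\cdot)\|_\TV\leq1-\alpha$ whenever the momenta of $X$ and $X'$ are within distance $R$ of $v$.
\end{itemize}
They imply~\eqref{eq:TV} by the argument of Hairer and Mattingly~\cite{HM}, which we recall. Iterating (D) gives $P_{2jT_\xi}\cV\leq\vartheta\cV+K$ for all $j\geq1$, and $\psi_\tau(\cV)\leq K$, for some $K$. Choose $j$ so that (O) holds at time $2jT_\xi$ when $\cV(X)+\cV(X')\leq4K/(1-\vartheta)$. A maximal coupling then contracts the distance
\[
\mathbf 1_{X\neq X'}\Big(2+\frac\alpha{2K}\big(\cV(X)+\cV(X')\big)\Big)
\]
in expectation, by a factor smaller than 1 that depends only on $\vartheta$ and $\alpha$. This proves the first estimate. An eigenfunction $f$ of $\cL^*$ with eigenvalue $-z\neq0$ has mean zero, and $\int(1+|p|)|f|\,d\mu<\infty$. Applying the first estimate to the measure $f\mu$ gives $\operatorname{Re}z\geq c/T_\xi$.

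\paragraph{Case (b).}
Duhamel's formula gives $\E|p_t-v|\leq\rme^{-\xi t}|p_0-v|+\|\nabla U\|_\infty/\xi+\sqrt d$. Since $\xi T_\xi\geq1$, (D) holds with $\cV=|p-v|$.

When $U=0$, the momentum is an Ornstein--Uhlenbeck process centred at $v$. Conditionally on $p_t$, the lift of $q_t$ to $\R^d$ is Gaussian with covariance $2\xi^{-2}(\xi t-2\tanh(\xi t/2))\,\mathrm{Id}$. At $t=T_\xi$ this is bounded from below by an absolute constant. Thus
\begin{equation}\label{eq:free}
\text{for $U=0$, the density of $q_{T_\xi}$ given $p_{T_\xi}$ lies between two positive constants.}
\end{equation}
Property (O) follows for $U=0$, with $T=1$. It extends to any $U$ by~\eqref{eq:overlap}, because $T_\xi/\xi\leq M^2$.

\paragraph{Case (a).}
We may assume that $\xi\leq1$ and $\min U=0$. Then $\cL H=\xi(d+(v-p)\cdot p)\leq\xi(C-H)$, so (D) holds with $\cV=\sqrt H$ by Jensen's inequality.

Consider the equilibrium dynamics, started from a point with $|p|\leq R+M$. By Proposition~\ref{prop:density} and the bound on the mean energy, its law at time $1/\xi$ is the sum of a measure of mass at most $1/8$ and of a measure whose density is uniformly bounded in $L^2(\mu)$. By~\eqref{eq:IOS} with $\tau=0$, it is at distance at most $1/4$ from $\mu$ at some time $T/\xi$. Now~\eqref{eq:overlap}, with $D=M\xi$, gives (O).

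\paragraph{Case (c).}
We may assume that $\xi\leq1$, $v\geq0$ and $\max U=0$. Time is measured in units of $1/\xi$ and denoted by $s$. Let $\Sigma=\operatorname{sgn}(p)G(H)$, where $G$ is smooth and nondecreasing, $G=0$ for $H\leq1$ and $G=\sqrt{2H}$ for $H\geq2$. This is a smooth first integral of $\Lh$, with $\partial_p\Sigma\geq0$ everywhere and $\partial_p\Sigma\geq1$ outside a set $\mathcal K=\{|p|\leq R_0\}$. For large $|p|$, $\partial_p^j(\Sigma-p)=O(|p|^{-1-j})$. In particular
\begin{equation}\label{eq:Sigma}
\xi^{-1}\cL\Sigma=(v-p)\partial_p\Sigma+\partial_p^2\Sigma=(v-\Sigma)\partial_p\Sigma+O\big((1+|p|)^{-1}\big).
\end{equation}

\emph{Leaving the wells.} Let $e(s)$ be the probability of being outside $\mathcal K$ at time $s$. We claim that, for any initial law,
\begin{equation}\label{eq:leak}
\int_1^2e(s)\,ds\geq4c_0,
\end{equation}
with $c_0>0$ depending only on $U$. By approximation we may take $\rho_0$ in the Schwartz class. Let $\kappa=\rme^{-\ell}$ with $\ell$ large, and $\Psi=\log(1+\rho_s/\kappa)$. The Fokker--Planck equation gives
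\[
\frac d{ds}\int\Psi=\int|\partial_p\Psi|^2-\int\Psi+\int\frac{\rho_s}{\kappa+\rho_s}.
\]
We have $\Psi,\Psi^2\leq\rho_s/\kappa$. Jensen's inequality on $\mathcal K$ and a Poincar\'e inequality in $p$ on $[-R_0-1,R_0+1]$ give
\[
\int\Psi\leq C\ell+\frac e\kappa,\qquad\int_{\mathcal K}\Psi^2\leq C\int|\partial_p\Psi|^2+\frac{Ce}\kappa .
\]
If $s\geq1$ and $e(s)\leq1/2$, Proposition~\ref{prop:density} shows that $\rho_s\geq c$ on a subset of $\mathcal K$ of measure at least $c$. In that case $\int_{\mathcal K}\Psi^2\geq c\ell^2$. Since $\ell^2\leq1/\kappa$, we get, whatever the value of $e(s)$,
\[
\frac d{ds}\int\Psi\geq c\ell^2-C\ell-\frac{Ce}{\kappa}.
\]
Multiplying by $2-s$ and integrating over $[1,2]$ gives $c\ell^2/2\leq C\ell+C\kappa^{-1}\int_1^2e$. Choosing $\ell$ large proves~\eqref{eq:leak}.

\emph{Property (D).} Let $\cV=\sqrt{1+(\Sigma-v)^2}$. By~\eqref{eq:Sigma}, $\xi^{-1}\cL\cV=-\cV\partial_p\Sigma+O(1)$. Start from a given point, let $m(s)$ be the mean of $\cV$ at time $s$, and let $\mathcal J=\int_0^2\E[\cV\partial_p\Sigma]\,ds$. Then $m(2)\leq m(0)-\mathcal J+C$, and for $s\leq2$,
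\[
m(0)-\mathcal J-C\leq m(s)\leq(v+C)(1-e(s))+\E[\cV\partial_p\Sigma].
\]
Integrating, we find
\[
3\mathcal J\geq2m(0)-v\int_0^2(1-e)\,ds-C .
\]
If $m(0)\geq(1-c_0)v$, this and~\eqref{eq:leak} give $3\mathcal J\geq2c_0m(0)-C$.

Otherwise $\Sigma\geq c_0v$ initially. Let $\varphi$ be smooth and convex, zero on $\R_-$ and affine with slope 1 near $+\infty$. By~\eqref{eq:Sigma}, $\cL[\varphi(c_0v-\Sigma)]\leq C\xi$. Therefore $v(1-e(s))\leq C$ on $[0,2]$, and $3\mathcal J\geq2m(0)-C$. In both cases (D) follows.

\emph{Property (O).} Fix $R$. Choose $T\geq4$ so that two standard Ornstein--Uhlenbeck processes started in $[-R,R]$ are at distance at most $1/4$ from time $T-1$ on. We show that (O) holds with $\alpha=1/2$ when $\xi\leq\xi_0$ and $v\geq v_0$, for some $\xi_0,v_0$. The other parameters are covered by cases (a) and (b).

If not, there are $\xi_n\to0$, $v_n\to\infty$ and pairs of initial points for which the distance at time $T$ exceeds $1/2$. We may assume that the initial values of $p-v_n$ converge. As long as $Z=\Sigma-v_n$ stays bounded, it solves
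\[
dZ=\big(-Z+O(v_n^{-1})\big)ds+\sqrt2\big(1+O(v_n^{-2})\big)dW,\qquad p-v_n=Z+O(v_n^{-1}).
\]
So $p-v_n$ converges in law to an Ornstein--Uhlenbeck process.

For an integer $k\neq0$ and $\varphi\in C_c^\infty(\R)$, let $a_n(s)$ be the mean of $\rme^{\ri kq}\varphi(p-v_n)$ at time $s$. Fix $t>0$. Between the times $s$ and $s+\xi_nt$, the momentum changes by $o(1)$ and the position by $tp+o(1)$, in probability. An integration by parts in $p$ gives
\[
|a_n(s+\xi_nt)|=\Big|\int\rme^{\ri k(q+tp)}\varphi(p-v_n)\rho_s\Big|+o(1)\leq\frac Ct\|\rho_s\|_{H^1}+o(1).
\]
Since $t$ is arbitrary, Proposition~\ref{prop:density} shows that $\int_{T-1}^T|a_n|\to0$.

Along a subsequence, for almost every $s\in[T-1,T]$, the two laws of $(q,p-v_n)$ therefore converge weakly. Each limit is the product of the uniform law and of an Ornstein--Uhlenbeck law. By Fatou's lemma, we can choose such an $s$, and a further subsequence, for which both densities are bounded in $H^1$. By Rellich's theorem and tightness, they converge in $L^1$. Their distance is thus at most $1/4+o(1)$ at time $s\leq T$, a contradiction.\qed

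\subsection{Proof of Theorem~\ref{thm:L2}}\label{sec:proofL2}

Here $|v|\leq M$, and $\|\cdot\|_r$ is the norm of $L^r(\mu)$. We claim that
\begin{equation}\label{eq:DF}
\sup_{t\leq T_\xi}\|P_t^*f\|_2\leq C\|f\|_2,\qquad\|P_{T_\xi}^*f\|_2\leq\tfrac12\|f\|_2+C\|f\|_1 .
\end{equation}
The theorem follows. Indeed, $P^*_{nT_\xi}1$ is then bounded in $L^2(\mu)$, so $\|h_\tau\|_2\leq C$. If $f$ has mean zero, Theorem~\ref{thm:TV} gives $\|P^*_{nT_\xi}f\|_1\leq C\rme^{-cn}\|f\|_2$. Hence
\[
\|P^*_{(n+1)T_\xi}f\|_2\leq\tfrac12\|P^*_{nT_\xi}f\|_2+C\rme^{-cn}\|f\|_2,
\]
which yields~\eqref{eq:IOS}.

Let first $\xi\leq1$. The first bound in~\eqref{eq:DF} is contained in Proposition~\ref{prop:reg}, which also gives $\int_{1/2}^1\|P_{s/\xi}u\|_{H^1(\mu)}ds\leq C\|u\|_2$. The unit ball of $H^1(\mu)$ is compact in $L^2(\mu)$, and bounded functions are dense. So, for every $\eta>0$,
\[
|\langle f,g\rangle|\leq(\eta\|f\|_2+C_\eta\|f\|_1)\|g\|_{H^1(\mu)} .
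\]
We insert this in $\langle P_{1/\xi}^*f,u\rangle=2\int_{1/2}^1\langle P^*_{(1-s)/\xi}f,P_{s/\xi}u\rangle\,ds$. Since $P_t^*$ contracts $L^1(\mu)$, the second bound follows for $\eta$ small.

Let now $\xi\geq1$. The first bound follows from~\eqref{eq:shift}. For $t\leq2/\xi$ take $b=0$. For larger $t$, take a path that goes from $0$ to $v$ in time $1/\xi$, stays there, and returns to $0$ in time $1/\xi$.

For the second bound, let $P^0$ be the semigroup with $U=0$. Nelson's theorem~\cite{Nel} states that the Ornstein--Uhlenbeck semigroup at time $s$ is a contraction from $L^r$ to $L^{r'}$ of its invariant Gaussian measure when $r'-1\leq\rme^{2s}(r-1)$. With~\eqref{eq:free}, it shows that $P^0_\xi$ is uniformly bounded from $L^{7/5}(\mu_v)$ to $L^{7/2}(\mu_v)$. By H\"older's inequality, $P^0_\xi$ is then uniformly bounded from $L^{3/2}(\mu)$ to $L^3(\mu)$. Now~\eqref{eq:Girsanov} with $r=4/3$ gives $\|P_\xi u\|_4\leq C\|u\|_2$. By duality,
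\[
\|P_\xi^*f\|_2\leq C\|f\|_{4/3}\leq C\|f\|_1^{1/2}\|f\|_2^{1/2},
\]
which implies~\eqref{eq:DF}.\qed

\subsection{Proof of Proposition~\ref{prop:3d}}\label{sec:proof3d}

\paragraph{The potential.}
Write $q=(x,\theta)$ with $\theta=(\theta_1,\theta_2)$, and $p=(y,I)$ with $I=(z,w)$. Two large constants $Y$ and $L$ will be fixed at the end of the proof. Set
\[
\lambda=L^3,\qquad v=(Y,0,\lambda),\qquad\alpha_1=2/\lambda,\qquad\alpha_2=L/\lambda,
\]
\[
\mathcal C=\{p:\ \alpha_1|w|\leq|z|\leq\alpha_2|w|\},\qquad\mathcal A=\{I:\ w>0,\ \big||I|-\lambda\big|\leq3,\ 3\leq z\leq L-1\}.
\]
On $\mathcal A$, the ratio $z/w$ stays in a compact subset of $(\alpha_1,\alpha_2)$.

Let $b$ be a smooth function on the circle, positive on $(-1/2,1/2)$ and zero elsewhere. Let $S$ be a quadratic polynomial with $S'(-1/2)=\alpha_1$ and $S'(1/2)=\alpha_2$. For $\eps>0$ small, put $r_0=2\sqrt\eps/\lambda$ and $A=125+\lceil1/\eps\rceil$. Let $a$ be smooth, equal to 1 for $|x-\pi|\leq r_0$ and to 0 for $|x-\pi|\geq2r_0$. For a large integer $N$, define
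\begin{gather*}
B(\theta)=b(\theta_2)\cos\big(N(\theta_1-S(\theta_2))\big),\qquad V=N^{-A}a(x)\big[B(\theta_1,\theta_2)+B(-\theta_1,\theta_2+\pi)\big],\\
U=\eps(\cos x-1)+V,\qquad\xi=N^{-40A}.
\end{gather*}
If $N\to\infty$ and then $\eps\to0$, we have $U\to0$ in $C^\infty$. The dynamics commutes with the involution
\[
\iota(x,\theta_1,\theta_2,y,z,w)=(x,-\theta_1,\theta_2+\pi,y,-z,w).
\]

We need three lemmas. The first two are proved in Sections~\ref{sec:mix} and~\ref{sec:cons}. The first says that a function which is nearly invariant under the Hamiltonian flow is nearly constant along the arcs of $\{0\}\times\mathcal A$.

\begin{lemma}\label{lem:mix}
Let $\|u\|_*^2=\|u\|_{H^1}^2+\xi^{-1}\|\Lh u\|_{L^2}^2$, the norms being taken on $\{|p|\leq3\lambda\}$. For every $u$ with $\|u\|_*<\infty$ there is a function $G$ such that
\[
\int_{[1,2]\times(2\pi\mathbb T)^2\times\mathcal A}\big|u(x,\theta,0,I)-G(x,|I|)\big|^2\leq\big(C\sqrt\eps+o(1)\big)\|u\|_*^2 .
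\]
Here $C$ is absolute, and $o(1)\to0$ as $N\to\infty$ at fixed $\eps$, uniformly in $u$.
\end{lemma}

The second lemma rules out transport elsewhere. We call $\varphi\in C_c^\infty(\R^3)$ \emph{almost conserved} if
\[
\lim_{\eps\to0}\ \limsup_{N\to\infty}\ \inf_{\widetilde\varphi}\Big(\|\widetilde\varphi-\varphi\|_\infty+\|\widetilde\varphi-\varphi\|_{H^1}+\xi^{-1}\|\Lh\widetilde\varphi\|_\infty\Big)=0,
\]
where $\widetilde\varphi$ ranges over smooth functions supported in $\cD\times\supp\varphi$.

\begin{lemma}\label{lem:cons}
A function $\varphi\in C_c^\infty(\R^3)$ is almost conserved in the following two cases:
\begin{enumerate}[(i)]
\item $\varphi$ vanishes near $\{y=0\}$;
\item $\varphi=\chi(z)\zeta(|p|)$ near $\{y=0\}$, where $\chi$ is smooth, $\zeta\in C_c^\infty(0,\infty)$, and $\mathcal C$ does not meet the set $\{y=0,\ z\in\supp\chi',\ |p|\in\supp\zeta\}$.
\end{enumerate}
\end{lemma}

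The third lemma is classical~\cite{Ans}.

\begin{lemma}\label{lem:spec}
Let $R_n$ be compact operators on a separable Hilbert space, such that $(R_nf_n)$ is relatively compact whenever $(f_n)$ is bounded. Then a subsequence converges strongly to a compact operator $R$. Each nonzero eigenvalue of $R$ is a limit of eigenvalues of the operators in this subsequence.
\end{lemma}

\begin{proof}
The first assertion follows by diagonal extraction. Consider a small circle around a nonzero eigenvalue of $R$, inside the resolvent set of $R$. The resolvents of $R_n$ exist and are uniformly bounded on this circle for large $n$. Otherwise there would be unit vectors $f_n$ and points $\zeta_n$ of the circle with $(\zeta_n-R_n)f_n\to0$, and a subsequence of $(f_n)$ would converge to an eigenvector of $R$. The resolvents thus converge strongly, and so do the Riesz projections. These are therefore nonzero for large $n$.
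\end{proof}

\paragraph{Step 1: the limiting resolvent.}
Only countably many almost conserved functions will be used. Choose $\eps_n\to0$, and then $N_n$ so large that $U_n\to0$ in $C^\infty$ and that the errors in Lemmas~\ref{lem:mix} and~\ref{lem:cons} tend to 0 for all of them. Let $\cL_n$ be the generator, $\Lambda=1+|v|^2$, and
\[
R_n=(\Lambda-\xi_n^{-1}\cL_n)^{-1}=\int_0^\infty\rme^{-\Lambda s}P_{s/\xi_n}\,ds\qquad\text{on }L^2(\mu_0).
\]
Let $u_n=R_nf$ and $u_n'=R_n(\rme^{-\Lambda\xi_n}P_1f)$, which is the same integral taken over $s\geq\xi_n$. Proposition~\ref{prop:reg}, in setting (i), gives
\[
\|\nabla_pu_n\|+\xi_n^{-1}\|u_n-u_n'\|+\|u_n'\|_{H^1(\mu_0)}+\sqrt{\xi_n}\,\|\nabla_p^2u_n'\|\leq C\|f\| .
\]
The resolvent equation for $u_n'$ then yields $\|u_n'\|_*\leq C\|f\|$. By Lemma~\ref{lem:spec} we may assume that $R_n\to R$ strongly.

The function $u=Rf$ belongs to $H^1(\mu_0)$ and satisfies $p\cdot\nabla_qu=0$. It therefore depends only on $p$. By Lemma~\ref{lem:mix} and the compactness of the trace operator,
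\begin{equation}\label{eq:trace}
\text{the trace }u(0,I)\text{ is a function of }|I|\text{ on }\mathcal A .
\end{equation}

From now on $f$ depends only on $p$. Let $\varphi\geq0$ be almost conserved, with approximations $\varphi_n$. Let $\Theta\in C^2(\R)$ be convex, with $\Theta'$ and $\Theta''$ bounded. We integrate the identity
\[
\xi_n^{-1}\cL_n\Theta(u_n)=\Theta'(u_n)(\Lambda u_n-f)+\Theta''(u_n)|\nabla_pu_n|^2
\]
against $\varphi_n\,dq\,dp$. The contribution of $\Lh$ is $-\xi_n^{-1}\int\Theta(u_n)\Lh\varphi_n$, which tends to 0. By weak lower semicontinuity,
\begin{equation}\label{eq:limit}
\int_{\R^3}\Big[\Theta''(u)|\nabla u|^2+\Theta'(u)(\Lambda u-f)\Big]\varphi\leq-\int_{\R^3}\nabla[\Theta(u)]\cdot\big(\nabla\varphi+(p-v)\varphi\big).
\end{equation}
By approximation, \eqref{eq:limit} holds for any convex $\Theta\in C^1$ with $\Theta''$ bounded and piecewise continuous. Taking $\Theta(u)=\pm u$, and a countable dense family of functions of type (i), we get
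\begin{equation}\label{eq:offplane}
\cG_vu=\Lambda u-f\qquad\text{in }\{y\neq0\}.
\end{equation}

\paragraph{Step 2: positivity on odd functions.}
Assume that $f$ is odd in $z$ and nonnegative for $z>0$. We show that $u=Rf$ has the same properties. It is odd because $R_n$ commutes with $\iota$. Apply~\eqref{eq:limit} with
\[
\Theta(u)=\tfrac12(u^-)^2,\qquad\varphi=\varphi_0\,\rme^{-|p|^2/2},\qquad\varphi_0=\chi(jz)\zeta(|p|),
\]
where $\chi\geq0$ vanishes on $(-\infty,1]$ and equals 1 on $[2,\infty)$, and $0\leq\zeta\in C_c^\infty(0,\infty)$. For $j$ large, $\varphi$ is of type~(ii). We obtain
\[
\int\big(|\nabla u^-|^2+\Lambda(u^-)^2\big)\varphi_0\,d\mu_0\leq\int u^-|\nabla u^-|\big(|v|\varphi_0+|\nabla\varphi_0|\big)d\mu_0 .
\]
Let $j\to\infty$, and then $\zeta\to1$ along a sequence with $|\zeta'(r)|\leq C/r$. Since $u$ is odd, Hardy's inequality gives $u/z\in L^2(\mu_0)$. The term containing $\nabla\varphi_0$ thus vanishes in the limit. As $\Lambda>|v|^2/4$, we conclude that $u^-=0$ on $\{z>0\}$.

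\paragraph{Step 3: a spectral gap produces a positive supersolution.}
Suppose that the gap of $\cL_n$ is at least $2\delta\xi_n$ for all large $n$. The kernel of $\cL_n$ consists of the constants, by Theorem~\ref{thm:L2}. So the spectral radius of $R_n$ on functions that are odd under $\iota$ is at most $(\Lambda+2\delta)^{-1}$. By Lemma~\ref{lem:spec}, the same holds for $R$. The series
\[
u=\sum_{j\geq0}(\Lambda+\delta)^jR^{j+1}z
\]
therefore converges, and $u=Rf$ with $f=z+(\Lambda+\delta)u$. By Step~2, $u\geq0$ on $\{z>0\}$, and there $\Lambda u-f=-\delta u-z<0$. By~\eqref{eq:offplane} and the strong maximum principle, $u$ is smooth and positive in the quadrant $\mathcal Q=\{y>0,\ z>0\}$.

Put $r=|p|-\lambda$, and let $m_1,m_2>0$ be the minima of $u$ on
\[
\mathcal B_1=\{1\leq y\leq2,\ L/2\leq z\leq L,\ |r|\leq1,\ w>0\},\qquad\mathcal B_2=[Y-1,Y+1]\times[1,2]\times[\lambda-1,\lambda+1].
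\]
We prove that, if $Y=Y(\delta)$ is large enough, there is $c>0$ \emph{independent of $L$} such that
\begin{equation}\label{eq:loop}
m_1\geq c\,L^{\delta/2}m_2,\qquad m_2\geq c\,m_1 .
\end{equation}
This is impossible for $L$ large. The gap is therefore smaller than $2\delta\xi_n$ along a subsequence, which is the claim. In the next two steps, constants may depend on $Y$ and $\delta$, but not on $L$.

\paragraph{Step 4: first inequality in~\eqref{eq:loop}.}
Let $p_s$ be the Ornstein--Uhlenbeck process with generator $\cG_v$, started in $\mathcal B_1$, and let $T=\log L$. Until the exit from $\mathcal Q$, $\rme^{\delta s}u(p_s)$ is a positive local supermartingale. Hence
\[
u(p_0)\geq L^\delta m_2\,\PP\big(p_s\in\mathcal Q\text{ for all }s\leq T,\ p_T\in\mathcal B_2\big).
\]
The three coordinates are independent, and the condition on $w$ has probability at least $c$. So does the condition on $z$. This follows by Brownian scaling, since $z_s=\rme^{-s}(z_0+W_{\rme^{2s}-1})$ with $z_0\in[L/2,L]$.

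Choose $Y$ so large that, from any point of $[Y/2,3Y/2]$, the coordinate $y$ stays positive during one unit of time and ends in the same interval with probability at least $\rme^{-\delta/2}$. Adding an initial and a final time interval of length of order 1, we see that the condition on $y$ has probability at least $cL^{-\delta/2}$. This proves the first inequality.

\paragraph{Step 5: second inequality in~\eqref{eq:loop}.}
Let $\nu=\chi_1(y)\chi_2(r)\chi_3(z)\mathbf 1_{w>0}$. Each $\chi_i$ is the square of a smooth function which is monotone on either side of a plateau where it equals~1. The plateaus are $[-1,2]$, $[-1,1]$, $[1,L+1]$, and the supports are $[-2,3]$, $[-2,2]$, $[1/2,L+2]$. The transition profiles do not depend on $L$. The function $\chi_1\chi_2\chi_3$ is of type (ii) and vanishes near $\{w=0\}$, so $\nu$ is almost conserved.

For $\kappa>0$, let $\Theta(u)=\vartheta((u+\kappa)/m_1)$ for $u\geq0$, where $\vartheta(t)=t-1-\log t$ for $t\leq1$ and $\vartheta(t)=0$ for $t\geq1$. Then $\Theta'\leq0$ and $\Theta''\geq(\Theta')^2$. The function $\Psi=\Theta(u)$ is nonnegative and vanishes on $\mathcal B_1$. By~\eqref{eq:limit},
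\[
D:=\int|\nabla\Psi|^2\nu\leq-\int\nabla\Psi\cdot\big(\nabla\nu+(p-v)\nu\big).
\]
The support of $\nu$ has volume at most $CL$. On this support, $y-Y$ and $w-\lambda$ are bounded, and $|\nabla\nu|\leq C\sqrt\nu$. Moreover $\partial_z(z\nu)\leq C\sqrt\nu$, because $\chi_3'\leq0$ for $z\geq1$ and $z\,\partial_zr\leq1$. Integrating by parts the term that contains the factor $z$, we find
\begin{equation}\label{eq:D}
D\leq C\sqrt{LD}+C\sqrt L\Big(\int\Psi^2\nu\Big)^{1/2}.
\end{equation}

The coordinates $(y,z,r)$ are uniformly bi-Lipschitz on the support of $\nu$. By~\eqref{eq:trace}, $\Psi(0,z,r)=\overline\Psi(r)$ for $z\in[3,L-1]$. We now compare values of $\Psi$ along coordinate segments of bounded length. The monotonicity of the $\chi_i$ allows us to keep the weight $\nu$ along these segments. Moving in $z$ into $[3,L-1]$, and then in $y$ to $0$, gives
\[
\int\Psi^2\nu\leq CD+CL\int\overline\Psi^2\chi_2\,dr .
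\]
For $z\in[L/2,L-1]$, moving from $y=0$ first in $y$ and then in $r$ into $\mathcal B_1$ gives
\[
L\int\overline\Psi^2\chi_2\,dr\leq CD .
\]
With~\eqref{eq:D}, we obtain $D\leq CL$, and then $\int_{-1}^1\overline\Psi^2dr\leq C$. Letting $\kappa\to0$, we see that the trace of $u$ on the arcs is at least $cm_1$ for a set of $r\in[-1,1]$ of measure at least 1.

Finally, $u$ is a nonnegative $H^1$ function with $\cG_vu\leq0$ in the box $(0,Y+2)\times(1/2,5)\times(\lambda-3,\lambda+3)$. After a translation in $w$, neither this box nor $\cG_v$ depends on $L$. By the maximum principle and the positivity of the Poisson kernel on the face $\{y=0\}$,
\[
m_2\geq c\int_{[3,4]\times[\lambda-2,\lambda+2]}u(0,z,w)\,dz\,dw\geq c\,m_1 .
\]
This proves~\eqref{eq:loop}, and Proposition~\ref{prop:3d}.\qed

\subsection{Proof of Lemma~\ref{lem:mix}}\label{sec:mix}

Until the last line, constants may depend on $\eps$ and $L$, but not on $N$. Let $E=y^2/2+\eps(\cos x-1)$ be the energy of the pendulum, whose separatrix is $\{E=0\}$.

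Pick $x_-\in[1,2]$ and $x_+\in[4,5]$. On the sections $\{x=x_\pm,\ y>0\}$ we use the coordinates $(E,\theta,I)$, with $0<E<1$ and $|I|<2\lambda$. Let $u_\pm$ be the restrictions of $u$ to these sections, and
\[
\mathcal N=\|u_-\|_{H^1}^2+\|u_+\|_{H^1}^2+\|u\|_*^2 .
\]
The average of $\mathcal N$ over $x_\pm$ is at most $C\|u\|_*^2$. Norms without subscript are those of $L^2(d\theta\,dI)$. The traces $g_\pm$ of $u_\pm$ on $\{E=0\}$ satisfy $\|u_\pm(E)-g_\pm\|^2\leq E\mathcal N$.

Let $\Pi$ be a Poincar\'e map of the Hamiltonian flow from one section to the other, with transit time at most $T$. It preserves $dE\,d\theta\,dI$, and the Lebesgue measure in the flow tube is $dt\,dE\,d\theta\,dI$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:tube}
\int|u\circ\Pi-u|^2\,dE\,d\theta\,dI\leq T\|\Lh u\|_{L^2}^2\leq T\xi\mathcal N .
\end{equation}
We apply this to energies $E\in[\eta,2\eta]$, where $\eta=\sqrt\xi$.

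\paragraph{Passing the saddle.}
From $x_+$ to $x_-+2\pi$ the coupling vanishes. So $\Pi(E,\theta,I)=(E,\theta+T(E)I,I)$, where
\[
T(E)=\int_{x_+}^{x_-+2\pi}\frac{dx}{\sqrt{2E+2\eps(1-\cos x)}},\qquad T(E)\leq C\log\frac1E,\qquad\frac cE\leq-T'(E)\leq\frac CE .
\]
Replace $u_\pm$ by $g_\pm$ in~\eqref{eq:tube}, and change variables to $t=T(E)$. We obtain an interval $\mathcal I$, with length between $c$ and $C$, such that
\[
\int_{\mathcal I}\|g_-(\theta+tI,I)-g_+(\theta,I)\|^2dt\leq C\eta\log(1/\eta)\,\mathcal N .
\]
Expand in Fourier series in $\theta$, and use the inequality
\[
\int_{\mathcal I}|\beta_-\rme^{\ri t\omega}-\beta_+|^2dt\geq c\min(1,\omega^2)\max(|\beta_-|,|\beta_+|)^2 .
\]
The zero modes of $g_\pm$ differ by at most $C\eta\log(1/\eta)\mathcal N$ in squared norm. For $\kappa<1$, the other modes satisfy
\[
\sum_{k\neq0}\int_{|k\cdot I|\geq\kappa}|\widehat g_{\pm,k}|^2dI\leq C\kappa^{-2}\eta\log(1/\eta)\,\mathcal N .
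\]
The set $\{|k\cdot I|<\kappa\}$ has area at most $C\kappa$, and the trace of an $H^1$ function of $(E,I)$ lies in $L^4(dI)$. The remaining part of the sum is thus at most $C\kappa^{1/2}\mathcal N$. Take $\kappa=\eta^{2/5}$, and let $g(I)$ be the zero mode of $g_-$. Then
\begin{equation}\label{eq:g}
\|u_\pm(E)-g\|^2\leq C\xi^{1/12}\mathcal N\qquad(0\leq E\leq2\eta).
\end{equation}

\paragraph{Passing the coupling region.}
Start from $x_-$ with $I\in\mathcal A$ and $\theta_1$ arbitrary. Restrict $\theta_2$ to the arc of length $1/5$ for which the uncoupled orbit has $|\theta_2|\leq1/10$ when $x=\pi$.

Near $x=\pi$ we have $\dot x\simeq2\sqrt\eps$ and $\dot\theta_2\simeq\lambda$, so $\theta_2$ advances by about 1 when $x$ advances by $r_0$. Thus $|\theta_2|<\pi-1/2$ as long as $x\in\supp a$. Moreover $\theta_2$ crosses $[-1/2,1/2]$ while $x$ is in the interior of $\{a=1\}$. For large $N$, these two facts remain true for the coupled orbit. Hence $\partial_xV=0$ along this orbit, and $E$ is exactly conserved. The rotors cross the potential $N^{-A}B(\theta)$ once, and leave with a momentum $I'=(z',w')$ such that $|I'|=|I|$. By~\eqref{eq:tube} and~\eqref{eq:g},
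\[
\frac1\eta\int|g(I')-g(I)|^2\,dE\,d\theta\,dI\leq C\xi^{1/12}\mathcal N .
\]

Let $\theta_1^0$ be the value of $\theta_1$ on the uncoupled orbit when $\theta_2=0$. Then
\[
z'-z=\frac{N^{1-A}}w\int b(t)\sin\Big(N\big(\theta_1^0+\tfrac zwt-S(t)\big)\Big)dt+O(N^{3-2A}).
\]
The phase has a single critical point, which is nondegenerate and at which $b\geq c$. By the stationary phase formula, the integral is a sinusoidal function of $\theta_1^0$ with amplitude at least $cN^{-1/2}$. As $\theta_1$ varies, $z'-z$ therefore covers $[-\ell,\ell]$, where $\ell=N^{-A}$. Also $|\partial z'/\partial\theta_1|\leq C$, since $\nabla^2U$ is bounded. Regarding $g$ as a function of $(z,\varrho)$ with $\varrho=|I|$, we deduce that
\[
\int_{\mathcal A}\int_{-\ell}^\ell|g(z+s,\varrho)-g(z,\varrho)|^2\,ds\,dz\,d\varrho\leq C\xi^{1/12}\mathcal N .
\]
Cut $[3,L-1]$ into $O(1/\ell)$ intervals of length between $\ell/4$ and $\ell/2$, and compare the means of $g$ on consecutive intervals. If $G(\varrho)$ is the mean of $g$ on $[3,L-1]$, this gives
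\[
\int_{\mathcal A}|g-G|^2\leq C\ell^{-3}\xi^{1/12}\mathcal N=CN^{-A/3}\mathcal N .
\]
With~\eqref{eq:g}, the squared distance between $g_-$ and $G$ on $(2\pi\mathbb T)^2\times\mathcal A$ is $o(1)\mathcal N$. Now average over $x_\pm$. The separatrix lies in $\{|y|\leq2\sqrt\eps\}$, so replacing $g_-$ by the trace on $\{y=0\}$ costs at most $C\sqrt\eps\,\|\partial_yu\|_{L^2}^2$, with $C$ absolute.\qed

\subsection{Proof of Lemma~\ref{lem:cons}}\label{sec:cons}

It suffices to find approximations supported in a fixed compact set. Indeed, composing them with a smooth function that vanishes near 0 and approximates the identity brings their supports inside $\cD\times\supp\varphi$. We write $H=h+V$, and $\{\cdot,\cdot\}$ for the Poisson bracket.

\paragraph{An averaging scheme.}
Let $(\sS^m)_{m\in\mathbb Z}$ be an increasing sequence of vector spaces of $N$-dependent smooth functions, with $V\in\sS^{-A}$. Let $\varphi^\flat$ satisfy $\{h,\varphi^\flat\}=0$. Assume that:
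\begin{itemize}
\item[(H1)] $\{\sS^m,\sS^{m'}\}\subset\sS^{m+m'+25}$, and the brackets with $h$ and with $\varphi^\flat$ map $\sS^m$ into $\sS^{m+25}$;
\item[(H2)] each $f\in\sS^m$ can be written $f=\{h,g\}+Z+f'$, with $g,Z\in\sS^{m+25}$, $\{Z,\varphi^\flat\}=0$ and $f'\in\sS^{m-1}$.
\end{itemize}
We claim that there is $\widetilde\varphi$, vanishing outside the support of $\varphi^\flat$, such that
\begin{equation}\label{eq:scheme}
\widetilde\varphi-\varphi^\flat\in\sS^{-A+50},\qquad\{H,\widetilde\varphi\}\in\sS^{-41A}.
\end{equation}

We work with formal series whose terms have orders tending to $-\infty$. For $g\in\sS^{-A+25}$, the derivation $\{g,\cdot\}$ lowers the order by at least $A-50$. Its exponential is thus an automorphism of the bracket on such series.

Suppose that $H$ has been transformed into $h+Z_0+f$, where $Z_0\in\sS^{-A+25}$, $\{Z_0,\varphi^\flat\}=0$, and $f\in\sS^m$ with $m\leq-A$. Decompose $f$ by (H2) and apply $\exp\{g,\cdot\}$. The result is $h+Z_0+Z$, plus a remainder in $\sS^{m-1}+\sS^{m-A+100}$. This remainder has order $m-1$, since $A\geq125$. After finitely many steps, we have an automorphism $\mathcal T$ such that $\{\mathcal TH,\varphi^\flat\}$ has order $-41A$. A long enough truncation of $\mathcal T^{-1}\varphi^\flat$ satisfies~\eqref{eq:scheme}.

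\paragraph{Case (i).}
We may assume that $\varphi$ is supported in $\{y>0\}$. On the rotating orbits of the pendulum, introduce the action $J=\frac1{2\pi}\int_0^{2\pi}\sqrt{2E+2\eps(1-\cos x)}\,dx$. Let $P=(J,z,w)$, and let $Q$ be the conjugate angles. As $\eps\to0$, $\varphi(P)\to\varphi(p)$ in $C^1$. So we fix $\eps$ and approximate $\varphi(P)$, working on a bounded neighbourhood of its support.

Since $J$ is an increasing and strictly concave function of $E$, the function $h(P)$ is uniformly convex on this neighbourhood, and $\omega=\nabla h$ does not vanish there. We extend $h$ to a uniformly convex function on $\R^3$, with bounded derivatives of order at least two.

Let $K=N^2$, $\rho_2=K^{-5}$ and $\rho_1=K^{-8}$. Consider the lines and planes $\Gamma$ spanned by integer vectors of norm at most $K$. Let $d_\Gamma(P)$ be the norm of the projection of $\omega(P)$ on $\Gamma$, and let $\pi_\Gamma(P)$ be the minimizer of $h$ on $P+\Gamma$. The maps $\pi_\Gamma$ have uniformly bounded derivatives, and $|P-\pi_\Gamma(P)|\leq Cd_\Gamma(P)$. Moreover $\pi_{\Gamma'}\circ\pi_\Gamma=\pi_{\Gamma'}$ when $\Gamma\subset\Gamma'$. Take a smooth $\chi_0$, equal to 1 on $[0,1]$ and supported in $[0,2)$, and set
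\[
\varphi^\sharp=\varphi+\sum_{\dim\Gamma=2}\chi_0\Big(\frac{d_\Gamma}{\rho_2}\Big)(\varphi\circ\pi_\Gamma-\varphi),\qquad\varphi^\flat=\varphi^\sharp+\sum_{\dim\Gamma=1}\chi_0\Big(\frac{d_\Gamma}{\rho_1}\Big)(\varphi^\sharp\circ\pi_\Gamma-\varphi^\sharp).
\]

The normals to two distinct planes make an angle at least $K^{-4}$. For large $N$, the terms of the first sum therefore have disjoint supports.

Suppose that two distinct lines both satisfy $d_\Gamma(P)\leq3\rho_1$. They make an angle at least $K^{-2}$, so the plane $\Gamma'$ that they span has $d_{\Gamma'}(P)\leq CK^2\rho_1\ll\rho_2$. Thus $\varphi^\sharp=\varphi\circ\pi_{\Gamma'}$ in a ball of radius $c\rho_2$ around $P$, and the terms of both lines vanish near $P$. Near each point, at most one term of the second sum is therefore nonzero, and
\begin{equation}\label{eq:flat}
\varphi^\flat=\varphi^\sharp\circ\pi_\Gamma\quad\text{on }\{d_\Gamma<\rho_1\},\quad\text{for each line }\Gamma .
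\end{equation}
The derivatives of $\varphi^\flat$ of order $j\geq1$ are $O(\rho_1^{1-j})$. The function $\varphi^\flat$ differs from $\varphi$ by $O(\rho_2)$, on a set of measure $O(K^6\rho_2^2+K^3\rho_1)$. Hence $\varphi^\flat\to\varphi$ uniformly and in $H^1$.

Let $\sS^m$ be defined by the bounds $|\partial_Q^\alpha\partial_P^\beta f|\leq C_{\alpha\beta}N^{m+|\alpha|+16|\beta|}$. Then $V\in\sS^{-A}$ and (H1) holds. For (H2), write $f=\sum_kf_k(P)\rme^{\ri k\cdot Q}$ and $\chi_k=\chi_0(2d_{\R k}/\rho_1)$. With the convention $\{h,g\}=\omega\cdot\nabla_Qg$, take
\[
Z=f_0+\sum_{0<|k|\leq K}\chi_kf_k\rme^{\ri k\cdot Q},\qquad g=\sum_{0<|k|\leq K}\frac{1-\chi_k}{\ri k\cdot\omega}f_k\rme^{\ri k\cdot Q}.
\]
The summation costs a factor $N^6$ and the small divisor a factor $N^{16}$, so $g,Z\in\sS^{m+22}$. The modes $|k|>N^2$ contribute a function that belongs to every $\sS^{m'}$. By~\eqref{eq:flat}, $k\cdot\nabla\varphi^\flat=0$ on the support of $\chi_k$, which gives $\{Z,\varphi^\flat\}=0$. Now~\eqref{eq:scheme} yields $\|\widetilde\varphi-\varphi^\flat\|_{C^1}\to0$ and $\Lh\widetilde\varphi=O(N^{-41A})=o(\xi)$.

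\paragraph{Conservation of $z$ outside $\mathcal C$.}
Let $p$ range over a bounded open set whose closure does not meet $\mathcal C$. Define a phase by $\Phi=\theta_1-S(\theta_2)$ for $|\theta_2|\leq1/2$, and by $\Phi=-\theta_1-S(\theta_2+\pi)$ for $|\theta_2+\pi|\leq1/2$. Then $\{h,\Phi\}=\pm z-S'w$ is bounded away from 0.

Let $\sS^m$ consist of the finite sums $\sum_jf_j\rme^{\ri jN\Phi}$, with a range of $j$ that does not depend on $N$. The $f_j$ are required to be independent of $\theta_1$, to be supported in the two intervals above, and to have all their derivatives $O(N^m)$. Take $\varphi^\flat=z$. Then $V\in\sS^{-A}$ and (H1) holds. So does (H2), with
\[
Z=f_0,\qquad g=\sum_{j\neq0}\frac{f_j\,\rme^{\ri jN\Phi}}{\ri jN\{h,\Phi\}}.
\]
We obtain a function $\widetilde z$, converging to $z$ in $C^1$, such that $\Lh\widetilde z=o(\xi)$ on this set.

\paragraph{Case (ii).}
Choose $\kappa>0$ so that $\varphi=\chi\zeta$ for $|y|\leq3\kappa$, and so that the compact set
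\[
\mathcal K_0=\{|y|\leq2\kappa,\ z\in\supp\chi',\ |p|\in\supp\zeta\}
\]
does not meet $\mathcal C$. Construct $\widetilde z$ on a neighbourhood of $\mathcal K_0$, and extend $\widetilde z-z$ by means of a cutoff.

Let $\psi$ be of type (i) and equal to 1 on $\{|y|\geq\kappa,\ |p|\in\supp\zeta\}$, and let $\widetilde\psi$ be its approximation. Let $\Xi$ be smooth, with $\Xi=1$ near 0 and $\Xi=0$ near 1. Then $\varphi-\Xi(\psi)\chi\zeta$ is of type (i). The function $\Xi(\psi)\chi\zeta$ is approximated by
\[
\Xi(\widetilde\psi)\,\chi(\widetilde z)\,\zeta\big(\sqrt{2H}\big),
\]
where the last factor is set to 0 when $H\leq0$. When $\Lh$ is applied to this product, the factor $\Lh\widetilde z$ appears only at points close to $\mathcal K_0$. The result is therefore $o(\xi)$.\qed

\subsection{Proof of Theorem~\ref{thm:fail}}\label{sec:prooffail}

For $\delta>0$, let $\mathcal O_\delta$ be the set of pairs $(U,F)$ such that $\gamma(\xi,\tau)<2\delta\xi$ for some $\xi<\delta$ and some $\tau$. By Baire's theorem, it suffices to prove that each $\mathcal O_\delta$ is open and dense.

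Changing $(U,F)$ slightly adds to $\cL$ a term $\beta(q)\cdot\nabla_p$ with $\|\beta\|_\infty$ small. By~\eqref{eq:diss}, $\nabla_p(\Lambda-\cL)^{-1}$ is bounded on $L^2(\mu_0)$ for $\Lambda$ large. The resolvent thus varies continuously in norm, and $\mathcal O_\delta$ is open.

To prove density, let $U_0$ be a trigonometric polynomial, which we may take with mean zero. Let $e\in\mathbb Z^d$ satisfy $\ell:=|(e_1,e_2,e_3,e_4)|\neq0$, and $k\cdot e\neq0$ for every frequency $k$ of $U_0$. The directions of such vectors are dense in $\mathbb S^{d-1}$. We show that $(U_0,e/|e|)$ lies in the closure of $\mathcal O_\delta$.

\paragraph{Embedding the three-dimensional example.}
Let $\mathsf K$ be the $3\times d$ matrix with rows
\[
(-e_2,e_1,-e_4,e_3),\qquad(-e_3,e_4,e_1,-e_2),\qquad(-e_4,-e_3,e_2,e_1),
\]
completed by zeros. Then $\mathsf Ke=0$ and $\mathsf K\mathsf K^T=\ell^2\,\mathrm{Id}$. Take $(\widetilde U,\widetilde\xi,\widetilde v)$ from Proposition~\ref{prop:3d}, with $n$ large, and set
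\[
U_1(q)=\widetilde U(\mathsf Kq),\qquad\xi=\ell\widetilde\xi,\qquad v_0=\mathsf K^T\widetilde v/\ell .
\]
Then $U_1$ is as small as we wish in $C^\infty$, and $\xi<\delta$. Let $\cL_1$ be the generator with parameters $(U_1,\xi,v_0)$. On functions of $(\mathsf Kq,\mathsf Kp/\ell)$, it acts as $\ell$ times the three-dimensional generator. So it has an eigenvalue $-z_0\neq0$ with $\operatorname{Re}z_0<2\delta\xi$, whose eigenfunction is invariant under translations of $q$ along $e$.

\paragraph{Averaging out $U_0$.}
Consider the dynamics with parameters $(U_0+U_1,\xi,v_0+se)$, where $s\to+\infty$. After the translation $p\mapsto p-se$, its generator on $L^2(\mu_{se})$ becomes
\[
\cM_s=s\,e\cdot\nabla_q+\cL_1-\nabla U_0\cdot\nabla_p\qquad\text{on }L^2(\mu_0).
\]
For $\Lambda$ large, Proposition~\ref{prop:reg} in setting (iii) shows that Lemma~\ref{lem:spec} applies to $R_s=(\Lambda-\cM_s)^{-1}$. Let $R$ be a strong limit along a sequence $s\to+\infty$.

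There is a trigonometric polynomial $G$ with $e\cdot\nabla G=U_0$. If $\varphi$ is a Schwartz function invariant along $e$, then
\[
\cM_s\big(\varphi+s^{-1}\nabla G\cdot\nabla_p\varphi\big)\longrightarrow\cL_1\varphi\qquad\text{in }L^2(\mu_0).
\]
Hence $R(\Lambda-\cL_1)\varphi=\varphi$. These functions form a core for $\cL_1$ on the subspace of functions invariant along $e$, so $R=(\Lambda-\cL_1)^{-1}$ on this subspace. By Lemma~\ref{lem:spec}, $\cM_s$ has eigenvalues converging to $-z_0$.

The corresponding eigenfunctions of the original generator belong to $L^2(\mu_{se})$. By~\eqref{eq:shift}, $P_1$ maps this space into $L^2(\mu)$, so they belong to $L^2(\mu)$ as well. The spectral gap is therefore smaller than $2\delta\xi$ for some arbitrarily large values of $s$. The direction of the force $\xi(v_0+se)$ tends to $e/|e|$, which concludes the proof.\qed

\end{document}
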